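\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[in]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\ssc}{\mathrm{sc}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\El}{El}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{conj}[subsection]{Conjecture}
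\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheoremstyle{para}{4pt}{4pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[subsection]{}

\begin{document}

\title{Grothendieck--Serre along curves in the isotropic unramified case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an unramified regular semilocal ring, generically trivial torsors under reductive groups are trivial. This is due to \v{C}esnavi\v{c}ius for quasi-split groups and to Liu in general. For simply connected groups subject to an isotropy condition, we prove the same over every unramified regular ring $R$ whose maximal spectrum has dimension at most one, whatever its Krull dimension. Geometrically, such a torsor on a smooth affine scheme is trivial on a Zariski neighborhood of any curve. The bound on the dimension is optimal, and isotropy cannot be omitted. For quasi-split reductive groups $G$, we classify the generically trivial torsors over such $R$; if $G$ is split, they correspond to the elements of $\pi_1(G)\otimes\Pic(R)$.
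\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{The Grothendieck--Serre conjecture beyond semilocal rings}

Serre \cite{Ser58a} and Grothendieck \cite{Gro58}, \cite{Gro68} proposed the following statement.

\begin{conj}[Grothendieck--Serre]\label{conj}
If $R$ is a regular local ring and $G$ is a reductive $R$-group scheme, then every $G$-torsor that has a point over $\Frac(R)$ is trivial.
\end{conj}

\v{C}esnavi\v{c}ius \cite{Ces22a} proved this for quasi-split $G$ when $R$ is \emph{unramified}, that is, when $R$ contains a field or its residue characteristic lies outside the square of its maximal ideal. Liu \cite{Liu26} has since removed the assumption on $G$. Both theorems allow semilocal rings, so they say that a generically trivial torsor on a smooth affine scheme is trivial near any finite set of points. Our goal is to replace the finite set by a curve.

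Let $R$ be a Noetherian ring whose space $\Max(R)$ of maximal ideals has dimension $\le 1$. This puts no bound on the Krull dimension of $R$. Each one-dimensional irreducible component of $\Max(R)$ has a generic point in $\Spec(R)$, and we call these finitely many points the \emph{curve primes} of $R$. There are none precisely when $R$ is semilocal. A parabolic subgroup of a semisimple group scheme is \emph{strictly proper} if on each geometric fiber it contains no simple factor. Borel subgroups are examples.

\begin{thm}\label{thm:main-ann}
Let $R$ be a regular domain with unramified local rings and with $\dim\Max(R)\le 1$. Let $G$ be a semisimple, simply connected $R$-group that has a strictly proper parabolic subgroup over the semilocalization of $R$ at its curve primes. Then
\[
\Ker\bigl(H^1(R,G)\to H^1(\Frac(R),G)\bigr)=\{*\}.
\]
\end{thm}

For semilocal $R$, the condition on parabolic subgroups is vacuous and the statement is Liu's theorem for $G$, which is one of our inputs. We prove Theorem~\ref{thm:main-ann} more generally for rings that are geometrically regular over a Dedekind ring, see Theorem~\ref{thm:main}. Its geometric form is as follows.

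\begin{cor}\label{cor:curve}
Let $X$ be a smooth affine scheme over a field or a Dedekind ring, and let $G$ be a semisimple, simply connected $X$-group with a strictly proper parabolic subgroup. For every closed $W\subset X$ with $\dim W\le 1$, every generically trivial $G$-torsor is trivial on a Zariski open neighborhood of $W$.
\end{cor}

For reductive groups the kernel need not vanish, as $\bG_m$ shows. In the quasi-split case, we compute it.

\begin{thm}\label{thm:qs-ann}
Let $R$ be as in Theorem~\ref{thm:main-ann}, set $K=\Frac(R)$, and let $G$ be a reductive $R$-group with $G_K$ quasi-split. Then $G$ has a Borel $R$-subgroup. If $T$ is a maximal torus of this subgroup and $T^\ssc$ is the corresponding torus of the simply connected cover of the derived group of $G$, then
\[
\Ker\bigl(H^1(R,G)\to H^1(K,G)\bigr)\ \cong\
\frac{\Ker\bigl(H^1(R,T)\to H^1(K,T)\bigr)}{\Img\bigl(H^1(R,T^\ssc)\to H^1(R,T)\bigr)}.
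\]
For split $G$, the right side is $\pi_1(G)\otimes_\bZ\Pic(R)$. If $\Pic(R)=0$ and $G_K$ is split, then $G$ is split.
\end{thm}

For local $R$, the numerator vanishes by \cite[Theorem~4.1]{CTS87}, and Theorem~\ref{thm:qs-ann} becomes the main theorem of \cite{Ces22a}.

\begin{pp}[Sharpness and limitations]\label{pp:sharp}
Theorem~\ref{thm:main-ann} fails for $\dim\Max(R)=2$ and every nontrivial split semisimple $G$. Indeed, by \cite{Mum68}, some smooth affine complex surface has a point whose Chow class has infinite order. Serre's construction gives an $\SL_2$-torsor with this class as its $c_2$. Its pushout along a root homomorphism $\SL_2\to G$ is generically trivial, and it is nontrivial because $c_2$ of its adjoint bundle is a nonzero multiple of that class.

The theorem also fails without isotropy, even for $R=\bZ$. The anisotropic $\mathbb Q$-group of type $F_4$ has two nonisomorphic reductive $\bZ$-models \cite{Grs96}, and the isomorphisms between them form a nontrivial, generically trivial torsor.

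We do not know whether isotropy over the residue fields of the curve primes would suffice. We also prove nothing new about Conjecture~\ref{conj} for ramified local rings. However, the passage from finite sets to curves tolerates finitely many ramified or singular points on the curve, see Theorem~\ref{thm:key}.
\end{pp}

\begin{pp}[Earlier results]
The closest previous work is of two kinds.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item Over regular semilocal rings, Conjecture~\ref{conj} is known for tori \cite{CTS87}, in dimension one by work of Nisnevich and Guo \cite{Guo22}, and over fields by Fedorov--Panin \cite{FP15} and Panin \cite{Pan20}. The unramified case was proved for quasi-split groups in \cite{Ces22a}, for simply connected isotropic groups in \cite{Fed22}, for totally isotropic groups in \cite{CF}, and in general in \cite{Liu26}. For two-dimensional rings, see \cite{Nis89} and \cite{Guo26}.
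\item Beyond semilocal rings, Theorem~\ref{thm:main-ann} for $\SL_n$ follows from Serre's splitting theorem \cite{Ser58b}, which needs no regularity. For Dedekind $R$, results of this type go back to Harder \cite{Har67} and rest on strong approximation. Drinfeld and Simpson \cite{DS95} trivialize torsors on families of affine curves after passing to a cover of the base, whereas we allow no covers.
\end{enumerate}
\end{pp}

\begin{pp}[The starting point]
Approximation by unipotent elements shows that, off a closed subset $Z=V(f,h)$ of codimension $2$, a generically trivial torsor is glued from two trivial ones by a product of unipotent elements. This idea underlies Fedorov's unipotent chains \cite{Fed22}. Such a torsor is trivial on every affine scheme that maps to the complement of $Z$. For dimension reasons, one may hope to move $Z$ off a given curve $W$, and we carry this out.

Mixed characteristic adds a difficulty. Our moves take place inside the fibers over the Dedekind base. If $W$ lies in a closed fiber in which $Z$ contains a divisor, then the dimension count gives no reason for such moves to separate the two. We must therefore begin with a $Z$ that has codimension $2$ in the relevant closed fibers.
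\end{pp}

\begin{pp}[The steps of the proof of Theorem~\ref{thm:main-ann}]
We proceed as follows.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item In \S\ref{sec:pres}, we formalize the gluing data as \emph{presentations} and show that the glued torsor depends only on their reduction modulo a power of $(f,h)$.
\item In \S\ref{sec:small}, we construct a presentation whose locus $Z$ has codimension $2$ in finitely many prescribed fibers. We first move all the poles of a generic trivialization onto a divisor that is regular at the problematic points, and then remove them using Bruhat--Tits theory.
\item In \S\ref{sec:curve}, we pass a relative curve through a point of $Z$ so that it misses $Z$ over the generic points of $W$.
\item In \S\ref{sec:move}, we use this curve and the techniques of \cite{Ces22a} to deform the presentation along an affine line. Quillen's dilation \cite{Qui76}, which is also central in \cite{Liu26}, makes the deformation global.
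\item In \S\ref{sec:end}, we use these deformations to remove the points of $Z\cap W$ one at a time.
\end{enumerate}
\end{pp}

\begin{pp}[Notation]
Fields count as Dedekind rings. Torsors are right torsors, and cohomology is fppf. A semilocalization is taken at finitely many primes. We write $B_f=B[\frac1f]$, and $X_f$ is the open on which $f$ is invertible. The residue field of a point $x$ is $k(x)$. For a split reductive group $G$, the group $\pi_1(G)$ is the cocharacter lattice modulo the coroot lattice.

Over an affine base, every parabolic subgroup has a Levi subgroup and an opposite. Over a connected semilocal base, its unipotent radical is isomorphic as a scheme to an affine space \cite[XXVI, 2.3, 2.5, 4.3.5]{SGA3}. Given opposite parabolic subgroups $P^\pm\subset G$ with unipotent radicals $U^\pm$, we let $\El(B)\subset G(B)$ be the subgroup generated by $U^+(B)$ and $U^-(B)$.
\end{pp}

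\section{Presenting a torsor by a polynomial cocycle}\label{sec:pres}

We will describe torsors by transition functions that are values of a polynomial map. The following lemma shows that such a description is stable under approximation.

\begin{lemma}\label{lem:perturb}
Let $A$ be a ring, let $G$ be an affine, finitely presented $A$-group, let $w\colon\bA^N_A\to G$ be a morphism with $w(0)=1$, and let $\nu\ge1$. For an $A$-algebra $B$, elements $f,h\in B$, and $a\in B^N$, let $\sE(f,h,a)$ be the $G$-torsor on $\Spec(B)\setminus V(f,h)$ with sections $e$ over $B_f$ and $e'$ over $B_h$ related by
\[
e=e'\cdot w\bigl(a/(fh)^\nu\bigr).
\]
There is an $M\ge1$, depending only on $w$ and $\nu$, with the following properties.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{P-a} If $a'\equiv a\bmod (f^M,h^M)$, then $\sE(f,h,a')\simeq\sE(f,h,a)$. In particular, $\sE(f,h,a)$ is trivial if $(f,h)=B$.
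\item\label{P-b} If $I=(f,h)$ lies in the Jacobson radical of $B$ and $(f',h',a')\equiv(f,h,a)\bmod I^{2M}$, then $(f',h')=I$ and $\sE(f',h',a')\simeq\sE(f,h,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $G$ as a closed subscheme of an affine space, with the identity at the origin. The coordinates of $w(\tau+z)w(\tau)^{-1}$ and of $w(\tau)^{-1}w(\tau+z)$ are polynomials in $(\tau,z)$ that vanish for $z=0$. Let $d\ge1$ bound their degrees, and set $M=\nu d$.

\ref{P-a} Put $\tau=a/(fh)^\nu$ and $z=f^Mc/(fh)^\nu$, where, for the moment, $f$, $h$, and the entries of $a$ and $c$ are variables and $B$ is the polynomial ring on them. The coordinates of $w(\tau+z)w(\tau)^{-1}$ then lie in $B_h\subset B_{fh}$, so this element lies in $G(B_h)$. By specialization, for any $B$, changing $a$ by a multiple of $f^M$ multiplies the transition function on the left by an element of $G(B_h)$. Likewise, changing $a$ by a multiple of $h^M$ multiplies it on the right by an element of $G(B_f)$. Neither operation changes the torsor. If $(f,h)=B$, we may take $a'=0$.

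\ref{P-b} We first show that $h$ may be changed modulo $(f^M,h^{M+1})\supset I^{2M}$. For $\epsilon\in1+h^MB\subset B^\times$, part \ref{P-a} gives
\[
\sE(f,\epsilon h,a)=\sE(f,h,\epsilon^{-\nu}a)\simeq\sE(f,h,a).
\]
For $h_1\equiv h\bmod f^M$, the opens $\Spec(B_f)$ and $\Spec(B_{hh_1})$ cover the complement of $V(I)$, and \ref{P-a} gives
\[
\sE(f,h,a)=\sE(f,hh_1,h_1^\nu a)\simeq\sE(f,hh_1,h^\nu a)=\sE(f,h_1,a).
\]
These changes preserve $I$. By symmetry, we may then change $f$ modulo $I^{2M}$. Finally, we change $a$ using~\ref{P-a}.
\end{proof}

\begin{pp}[The setup]\label{setup}
Until the end of \S\ref{sec:move}, we fix
\begin{itemize}
\item a Dedekind domain $\cO$ and a finite set $\Pi$ of its nonzero primes;
\item an integral affine $\cO$-scheme $X=\Spec(A)$ of finite type and a nonzero $b\in A$ such that $X_b$ is $\cO$-smooth;
\item a semisimple, simply connected $X$-group $G$ and a $G$-torsor $E$;
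\item opposite strictly proper parabolic subgroups $P^\pm\subset G_{X_b}$, with scheme isomorphisms $\bA^\delta_{X_b}\simeq U^\pm$ that send $0$ to $1$.
\end{itemize}
We precompose these isomorphisms with multiplication by a large power of $b$ to clear denominators. They then extend to $X$-morphisms $x^\pm\colon\bA^\delta_X\to G$. (This is how sprays are localized in Gromov's Oka theory \cite{Grm89}.) A \emph{word} is a morphism
\[
w\colon\bA^N_X\to G,\qquad(\tau_1,\dots,\tau_{2m})\mapsto x^+(\tau_1)x^-(\tau_2)\cdots x^+(\tau_{2m-1})x^-(\tau_{2m}),\qquad N=2m\delta.
\]
A point of $X$ is \emph{admissible} if it lies over $\Pi$ or over the generic point of $\Spec(\cO)$. A closed $Z\subset X$ is \emph{small} if $Z\cap X_b$ has codimension $\ge2$ in $X_b$ and meets each fiber of $X_b$ over $\Pi$ in codimension $\ge2$ in that fiber. The whole setup pulls back to $\bA^1_X$.
\end{pp}

\begin{defn}
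A \emph{presentation} of $E$ over an $A$-algebra $B$ that is a domain consists of a word $w$, nonzero $f,h\in B$, sections $e\in E(B_f)$ and $e'\in E(B_h)$, and a $\tau\in B_{fh}^N$ such that $e=e'\cdot w(\tau)$. Its \emph{locus} is the closed subscheme $V(f,h)\subset\Spec(B)$.
\end{defn}

\section{Constructing a presentation with small locus}\label{sec:small}

To control the locus in closed fibers, we need to approximate by unipotent elements over rings of dimension two. The next lemma does this along a regular divisor. For discrete valuation rings, it is the unramifiedness of the Whitehead group, for which see \cite[Lemme~4.5]{Gil09}.

\begin{lemma}\label{lem:BT}
Let $B$ be a regular semilocal domain, let $r\in B$ be a nonzero element such that $B/rB$ is regular of dimension $\le1$, and let $G$ be a semisimple, simply connected $B$-group with opposite strictly proper parabolic subgroups $P^\pm$. For each prime $\fq$ minimal over $rB$, let $V_\fq$ be the completion of $B_\fq$ and set $L_\fq=\Frac(V_\fq)$. The following map is surjective:
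\[
\textstyle\El(B_r)\longrightarrow\prod_\fq G(V_\fq)\backslash G(L_\fq).
\]
\end{lemma}

\begin{proof}
The triple $(G,P^+,P^-)$ is a product of Weil restrictions, from finite \'etale $B$-algebras, of triples with simple geometric fibers \cite[XXIV, 5.10]{SGA3}. So we may assume that the geometric fibers of $G$ are simple. The $U^\pm$ are affine spaces and $G(V_\fq)$ is open in $G(L_\fq)$, so, by approximation, we may replace $B$ by its $r$-adic completion, and then by a factor of this completion. Now $B$ is $r$-adically complete and $D=B/rB$ is a semilocal Dedekind domain. We drop the index $\fq$ and let $\kappa=\Frac(D)$ be the residue field of $V$.

\emph{Step 1: two consequences of semilocality.} Let $H$ be a reductive $B$-group with opposite parabolic subgroups $Q$ and $Q'$, with unipotent radicals $N$ and $N'$. Over any semilocal $B$-algebra, the map $N\times N'\to H/Q$ is surjective on points \cite[XXVI, 5.2]{SGA3}. Moreover, $(H/Q)(\kappa)=(H/Q)(D)$ by properness, and $D$-points of $N$ and $N'$ lift to $B$. Thus
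\begin{equation}\label{eq:flag}
H(V)=N(B)\cdot N'(B)\cdot\{g\in H(V)\mid g_\kappa\in Q(\kappa)\}.
\end{equation}
The same reference shows that $G(B)$ is generated by $U^\pm(B)$ and $(P^+\cap P^-)(B)$. Hence $G(B)$ normalizes $\El(B_r)$, and
\[
\cG=G(B)\cdot\El(B_r)
\]
is a subgroup of $G(L)$. After taking inverses, our task is to show that $G(L)=\cG\cdot G(V)$.

\emph{Step 2: relative roots.} There is a split $B$-torus $S\subset P^+\cap P^-$ such that $S_\kappa$ is a maximal split torus of $G_\kappa$. Indeed, a minimal parabolic subgroup of $(P^+\cap P^-)_\kappa$ extends over $D$ by properness. We choose a Levi subgroup of this extension. Since $D$ is normal, its maximal split central torus has the required generic fiber, and this torus lifts to $B$ by \cite[IX, 3.6, 7.1]{SGA3}. As $V$ is complete, $S_L$ is also a maximal split torus of $G_L$.

The weights of $S$ on the Lie algebra of $G$ give an irreducible, possibly nonreduced, root system. We choose positive roots so that the associated parabolic subgroup $P_0$ lies in $P^+$, and we let $\theta$ be the highest root. The root groups $U_{\pm\theta}$ are vector groups on which $S$ acts through $\pm\theta$. Since $P^+\ne G$, we have $U_{\pm\theta}\subset U^\pm$.

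Let $I\subset G(V)$ be the preimage of $P_0(\kappa)$. The group $G_L$ is simply connected and has a reductive $V$-model. By Bruhat--Tits theory, $I$ is therefore the Iwahori subgroup of an affine Tits system in $G(L)$ whose simple affine roots are the simple roots and $1-\theta$; see \cite[\S6.5]{BT72} and \cite[\S\S5.1--5.2]{BT84}, which apply for any residue field because $G_L$ splits over an unramified extension. Let $I_\theta\supset I$ be the parahoric subgroup attached to $1-\theta$. We will use that $G(V)$ and $I_\theta$ generate $G(L)$, and that
\begin{equation}\label{eq:parahoric}
I_\theta=\bigl\langle U_\theta(r^{-1}V),\,U_{-\theta}(rV)\bigr\rangle\cdot I.
\end{equation}

\emph{Step 3: both generating subgroups lie in $\cG I$.} For $G(V)$, this is \eqref{eq:flag} with $(H,Q)=(G,P_0)$.

For $I_\theta$, let $H$ be the identity component of the centralizer of $\Ker(\theta)\subset S$ in $G$. This is a reductive $B$-group with opposite parabolic subgroups $Q=Z_G(S)U_{-\theta}$ and $Q'=Z_G(S)U_\theta$. Conjugation by $S$ on $H$ factors through $\theta\colon S\to\bG_m$. Thus $r^{-1}$ defines an automorphism $c$ of $H_{B_r}$ that is the identity on $Z_G(S)$ and multiplies $U_{\pm\theta}$ by $r^{\mp1}$. The last factor of \eqref{eq:flag} lies in the big cell, so it equals
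\[
U_\theta(rV)\cdot Z_G(S)(V)\cdot U_{-\theta}(V),
\]
and $c$ carries it into $I$. The first two factors are carried into $\El(B_r)$. Hence $c(H(V))\subset\cG I$, and \eqref{eq:parahoric} gives $I_\theta\subset c(H(V))\cdot I\subset\cG I$.

Since $G(V)$ and $I_\theta$ contain $I$, the set $\cG I$ is stable under right multiplication by each of them. It is therefore all of $G(L)$.
\end{proof}

\begin{prop}\label{prop:initial}
In the setup of \S\ref{setup}, suppose that $E$ is trivial over every semilocalization of $A$. Let $\Theta\subset X$ be a finite set, each point of which is admissible or lies in $V(b)$. Then $E$ has a presentation over $A$ whose locus is small and disjoint from $\Theta$.
\end{prop}

\begin{proof}
Let $X_\Pi$ be the union of the fibers of $X_b$ over $\Pi$. We add the generic points of $X$ and of $X_\Pi$ to $\Theta$, and choose an $f_0\in A$ that is invertible on $\Theta$ together with an $e\in E(A_{f_0})$. Set
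\[
f_1=f_0^2+\pi b\qquad\text{and}\qquad f=f_0f_1,
\]
where $\pi=0$ if $\Pi=\emptyset$, and otherwise $\pi\in\cO$ is a uniformizer at every prime in $\Pi$. The element $f_1$ is invertible at the points of $\Theta$ that lie over $\Pi$ or in $V(b)$. If $\Pi\neq\emptyset$, each remaining point of $\Theta$ excludes at most one of the infinitely many choices of $\pi$. So in either case we may assume that $f$ is invertible on $\Theta$. As sets, $V(f)\cap X_\Pi=V(f_0)\cap X_\Pi$, and this is a divisor in $X_\Pi$.

Let $B$ be the semilocalization of $A_b$ at the generic points of $X_b$, of $V(f)\cap X_b$, and of $V(f)\cap X_\Pi$. It is a regular semilocal domain of dimension $\le2$, so the radical of $f_1B$ has a generator $r$. At a maximal ideal of height $2$, the element $\pi$ is a regular parameter by smoothness, $b$ is a unit, and $f_0$ vanishes. So $f_1$ is a regular parameter there. It follows that $B/rB$ is regular of dimension $\le1$ and that $B_r$ is Dedekind.

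For a prime $\fq\subset B$ of height $1$, let $V_\fq$ and $L_\fq$ denote the completions as above. The torsor $E$ has a $V_\fq$-point, so $e$ determines a class in $G(V_\fq)\backslash G(L_\fq)$, which is trivial if and only if $e$ is regular at $\fq$. The primes of height $1$ that contain $f$ but not $r$ give distinct maximal ideals of $B_r$, so $B_f$ is dense in the product of their $L_\fq$. By Lemma~\ref{lem:BT} for each $B_\fq$ and by approximation, there is a $u_1\in\El(B_f)$ such that $eu_1^{-1}$ is regular at these primes, and hence lies in $E(B_r)$. By Lemma~\ref{lem:BT} for $(B,r)$, there is then a $u_2\in\El(B_r)$ such that $e'=eu_1^{-1}u_2^{-1}$ is regular at every prime of height $1$. As $E$ is affine and $B$ is normal, $e'\in E(B)$.

We write $u_2u_1=w(\tau)$ for a word $w$ and a $\tau\in B_f^N$, and we choose an $h\in A$, invertible in $B$, such that $e'\in E(A_h)$ and $\tau\in A_{fh}^N$. This gives a presentation. Its locus is small because $h$ vanishes at no generic point of $V(f)\cap X_b$ or of $V(f)\cap X_\Pi$, and it avoids $\Theta$ because $V(f)$ does.
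\end{proof}

\section{A relative curve that avoids the locus over given points}\label{sec:curve}

We next build the curve along which we will move the locus. The construction is a variant of the one in \cite[\S\S3--4]{Ces22a}. We need the additional property \ref{C-ii} below, which is where smallness in closed fibers is used.

\begin{prop}\label{prop:curve}
Let $Z\subset X$ be a small closed subscheme, let $\xi\in Z\cap X_b$ have local ring $\Lambda$, and let $\Xi\subset\Spec(\Lambda)\setminus Z$ be a finite set of admissible points. There are a smooth affine $\Lambda$-scheme $C$ of pure relative dimension $1$, a section $s\in C(\Lambda)$, and an $\cO$-morphism $q\colon C\to X_b$, with $q\circ s$ the canonical map, such that
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{C-i} $q^{-1}(Z)$ is finite over $\Lambda$;
\item\label{C-ii} the fibers of $q^{-1}(Z)$ over $\Xi$ are empty.
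\end{enumerate}
\end{prop}

\begin{proof}
Let $\fm\subset\Lambda$ be the maximal ideal and set $k=k(\xi)$. Let $n$ be the relative dimension of $X_b$. Since $\xi$ has codimension $\ge 2$, we have $n\ge1$. Embed $X_b$ as a closed subscheme of $\bA^\ell_\cO$, and let $\ov X$ and $\ov Z$ be the reduced closures of $X_b$ and $Z\cap X_b$ in $\bP^\ell_\cO$. The fibers of $\ov X$ have pure dimension $n$. An irreducible component of $\ov Z$ that is $\cO$-flat has generic fiber, and hence all fibers, of dimension $\le n-2$. Any other component lies in a closed fiber and has dimension $\le n-1$, even $\le n-2$ if it lies over $\Pi$. Therefore
\begin{equation}\label{eq:dims}
\dim\ov Z_k\le n-1,\qquad\dim(\ov Z\setminus X_b)_k\le n-2,\qquad\dim\ov Z_{k(\eta)}\le n-2\quad\text{for }\eta\in\Xi.
\end{equation}
We translate coordinates over $\Lambda$ so that the canonical point $s\in X_b(\Lambda)$ is $[1:0:\dots:0]$ in the homogeneous coordinates $y_0,\dots,y_\ell$.

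We apply the Bertini theorem \cite[Lemma~3.2]{Ces22a}, which is valid over every field, to $\ov X_k$ and its smooth rational point $s_k$. It gives $n-1$ hypersurfaces through $s_k$ whose intersection has pure dimension $1$, is smooth inside $(X_b)_k$, and, away from $s_k$, lowers the dimensions of $\ov Z_k$ and $(\ov Z\setminus X_b)_k$ by at least $n-1$. By \eqref{eq:dims}, this intersection meets $\ov Z_k$ in a finite subset of $(X_b)_k$. Moreover, the hypersurfaces may be chosen one after another, each of arbitrarily large degree.

As we choose them, we lift their equations to forms $\psi_1,\dots,\psi_{n-1}\in\Lambda[y_0,\dots,y_\ell]$ that vanish along $s$. We claim that we may arrange $\psi_i$ to be nonzero at the generic points of
\[
\ov Z_{k(\eta)}\cap V(\psi_1,\dots,\psi_{i-1})\qquad\text{for all }\eta\in\Xi.
\]
These points lie neither on $s$ nor in the closed fiber, so their homogeneous primes $\fq_1,\dots,\fq_v$ do not contain $\mathfrak a=\fm\cdot(y_1,\dots,y_\ell)$. We order them so that none contains an earlier one. In every large degree there are then forms $c_j\in\mathfrak a\fq_1\cdots\fq_{j-1}\setminus\fq_j$. Starting from any lift of such a degree, for $j=1,\dots,v$ in turn we add $c_j$ if the current form lies in $\fq_j$. This proves the claim.

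By \eqref{eq:dims}, the projective $\Lambda$-scheme $\ov Z_\Lambda\cap V(\psi_1,\dots,\psi_{n-1})$ has empty fibers over $\Xi$. Its closed fiber is finite and lies in $(X_b)_k$, so it is itself finite and lies in $(X_b)_\Lambda$. Its closed points include $s_k$. By the Jacobian criterion, $(X_b)_\Lambda\cap V(\psi_1,\dots,\psi_{n-1})$ is $\Lambda$-smooth of relative dimension $1$ at these points. We let $C$ be a small enough affine open neighborhood of them, and let $q$ be the projection.
\end{proof}

\section{Moving the locus along an affine line}\label{sec:move}

Pulling a presentation back to the curve $C$ deforms it. In this section we replace $C$ by the affine line, and then extend the deformation from the local ring $\Lambda$ to all of $X$.

\begin{pp}[Four inputs]\label{inputs}
We use the following results from the literature. Here $\Lambda$ is a regular local ring with residue field $k$.
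\begin{enumerate}[label={\upshape(\arabic*)}]
\item\label{I-eq} Let $G_1$ and $G_2$ be semisimple groups over a regular semilocal domain $B$, and let $\iota$ be an isomorphism between them over a nonzero quotient $B/J$. There are a finite \'etale $B$-algebra $B'$, a $B$-map $B'\to B/J$, and an isomorphism $(G_1)_{B'}\simeq(G_2)_{B'}$ that induces $\iota$. See \cite[\S6.2]{Ces22b} or \cite{Li23}, which extend \cite[Proposition~5.1]{PSV15}. For quasi-split groups, see \cite[Lemma~5.1]{Ces22a}.
\item\label{I-emb} Let $C$ be a smooth affine $\Lambda$-curve and let $Y\subset C$ be a $\Lambda$-finite closed subscheme containing a section $s$. There is an \'etale map $C'\to C$, with $C'$ affine, such that $s$ lifts and the preimage $Y'$ of $Y$ is $\Lambda$-finite, together with a flat $\Lambda$-map $C'\to\bA^1_\Lambda$ that sends $Y'$ isomorphically onto a closed subscheme $Y''$ whose preimage is $Y'$. The infinitesimal neighborhoods of $Y'$ and $Y''$ are then identified, and $Y''$ misses some $k$-point of $\bA^1_k$. This is \cite[Lemmas~6.1 and~6.3]{Ces22a}, which build on work of Panin.
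\item\label{I-patch} Let $S'\to S$ be a flat map of affine Noetherian schemes that is an isomorphism over a closed subscheme $Y\subset S$. A torsor on $S\setminus Y$ under a reductive $S$-group extends to $S$ if its pullback extends to $S'$. See \cite[Lemma~7.1]{Ces22a}, a case of Moret-Bailly's patching.
\item\label{I-A1} Let $G$ be a semisimple, simply connected $\Lambda$-group with a strictly proper parabolic subgroup. A $G$-torsor on $\bA^1_\Lambda$ that is trivial off a $\Lambda$-finite closed subscheme is trivial \cite[Proposition~8.4]{Ces22a}.
\end{enumerate}
\end{pp}

\begin{prop}\label{prop:local}
Let $(w,f,h,e,e',\tau)$ be a presentation of $E$ over $A$ with small locus $Z$, and let $\xi$, $\Lambda$, and $\Xi$ be as in Proposition~\ref{prop:curve}. There is a presentation $(w,\wt f,\wt h,\wt e,\wt e\,',\wt\tau)$ of $E$ over $\Lambda[t]$ that specializes to the given one at $t=0$, such that $\wt f$ is monic and $V(\wt f,\wt h)$ has empty fibers over $\Xi$ and misses a rational point of $\bA^1_{k(\xi)}$.
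\end{prop}

\begin{proof}
Take $(C,s,q)$ from Proposition~\ref{prop:curve} and set $Z_C=q^{-1}(Z)$. Since $\xi\in Z$, the closed point of $s$ lies in $Z_C$. We are free to replace $C$ by an affine \'etale $C$-scheme to which $s$ lifts and in which the preimage of $Z_C$ is $\Lambda$-finite. In particular, we may assume that $C$ is connected. Throughout, $B$ denotes the semilocal ring of $C$ at the closed points of $Z_C$.

\emph{Step 1: making the group constant.} There are two groups on $C$, namely, $q^*G$ and the base change $G_C$ of $G_\Lambda$, and they are identified along $s$. By \S\ref{inputs}~\ref{I-eq} and spreading out, we may assume that this identification extends over $C$, with $C$ still connected. The pairs $(q^*P^+,q^*P^-)$ and $(P^+_C,P^-_C)$ agree along $s$, so they have the same type. By \cite[XXVI, 5.5, 1.8]{SGA3}, some $\gamma\in G_C(B)$ conjugates the second to the first. The element $s^*\gamma\in G(\Lambda)$ normalizes $P^\pm$, so we may replace $\gamma$ by $\gamma\cdot(s^*\gamma)^{-1}$ and assume that $s^*\gamma=1$. After shrinking $C$, we thus have an identification
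\[
q^*(G,P^+,P^-)=(G_C,P^+_C,P^-_C)
\]
that is the tautological one along $s$. From now on, $G$ and $w$ are pulled back from $\Lambda$.

We next apply \S\ref{inputs}~\ref{I-emb} to $Y=Z_C\cup s$, replace $C$ by $C'$, and translate so that $s$ maps to the zero section. Let $J\subset B$ and $J''\subset\Lambda[t]$ be the ideals of $Y'$ and $Y''$. The closed points of $Y'$ are those of $Z_C$, so
\[
\Lambda[t]/(J'')^i\xrightarrow{\ \sim\ }B/J^i\qquad\text{for all }i\ge1.
\]
Set $f_B=q^*f$, $h_B=q^*h$, and $I=(f_B,h_B)$. The ideal $I$ contains $J$ and lies in the Jacobson radical of $B$. Let $I''\supset J''$ be the corresponding ideal of $\Lambda[t]$, so that $I''B=I$ and $V(I'')\simeq Z_C$.

The factors of the product $w(\tau)$ pull back along $q$ to points of $U^\pm_C$ over $B_{f_Bh_B}$. Since $x^\pm$ are isomorphisms onto $U^\pm$ over $\Lambda$, we may rewrite these points in the coordinates that come from $\Lambda$. We get a $\nu\ge1$ and an $a_B\in B^N$ with
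\[
s^*a_B=(fh)^\nu\tau\qquad\text{and}\qquad(q^*E)|_{\Spec(B)\setminus V(I)}\simeq\sE(f_B,h_B,a_B).
\]

\emph{Step 2: approximation by polynomials.} Let $M$ be as in Lemma~\ref{lem:perturb}. Choose $\wt f,\wt h\in\Lambda[t]$ and $\wt a\in\Lambda[t]^N$ congruent to $f_B$, $h_B$, and $a_B$ modulo $J^{2M}$. Since $Y'$ contains $s$, their values at $t=0$ are $f$, $h$, and $(fh)^\nu\tau$.

The ideal $J''$ contains a monic polynomial, so we may take $\wt f$ to be monic. Only finitely many maximal ideals then contain $\wt f$. By the Chinese remainder theorem, we may take $\wt h$ to lie in none of those that fail to contain $J''$. Now $(\wt f,\wt h)\subset I''$, and both ideals generate $I$ in $B$ by Lemma~\ref{lem:perturb}~\ref{P-b}. Every maximal ideal containing $(\wt f,\wt h)$ is in the image of the flat map $\Spec(B)\to\bA^1_\Lambda$. Hence $(\wt f,\wt h)=I''$, and $V(\wt f,\wt h)$ has the asserted properties.

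\emph{Step 3: identifying the torsor.} By Lemma~\ref{lem:perturb}~\ref{P-b}, the pullback of $\sE(\wt f,\wt h,\wt a)$ to $\Spec(B)\setminus V(I)$ is isomorphic to the restriction of $q^*E$. By \S\ref{inputs}~\ref{I-patch}, the torsor $\sE(\wt f,\wt h,\wt a)$ therefore extends to a torsor $\sE$ on $\bA^1_\Lambda$. It is trivial off $V(\wt f)$, so it is trivial by \S\ref{inputs}~\ref{I-A1}.

Off $Z$, the torsors $\sE|_{t=0}$ and $E_\Lambda$ are glued by the same transition function, so there is an isomorphism between them that matches their distinguished sections. It extends over $\Lambda$, since $Z$ has codimension $\ge2$ there and the scheme of isomorphisms is affine. As $\sE$ is trivial, this isomorphism extends further to an isomorphism $\sE\simeq E_{\Lambda[t]}$. The images of the two distinguished sections of $\sE$ are the desired $\wt e$ and $\wt e\,'$, with $\wt\tau=\wt a/(\wt f\,\wt h)^\nu$.
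\end{proof}

Because the deformation starts exactly at the given presentation, dilation makes it global.

\begin{prop}\label{prop:move}
Suppose that $E$ has a presentation over $A$ with small locus $Z$. Let $\xi\in Z\cap X_b$, and let $\Xi\subset X_b\setminus Z$ be a finite set of admissible points. Then $E$ has a presentation over $A[t]$ with small locus $Z'\subset\bA^1_X$ such that
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{M-i} $Z'$ meets the zero section in $Z$;
\item\label{M-ii} the fiber of $Z'$ over $\xi$ misses a $k(\xi)$-rational point;
\item\label{M-iii} the fibers of $Z'$ over $\Xi$ are empty.
\end{enumerate}
\end{prop}

\begin{proof}
We add to $\Xi$ the generic point of $X$ and the generic points of the fibers of $X_b$ over $\Pi$. We apply Proposition~\ref{prop:local} to those points of $\Xi$ that specialize to $\xi$. The resulting presentation is defined over $A_g[t]$ for some $g\in bA$ that is invertible at $\xi$, and we may choose $g$ to vanish at the other points of $\Xi$.

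Embed $E$ as a closed subscheme of an affine space over $A$. Each coordinate of $\wt e$ has the form $\beta(t)/\wt f(t)^i$ with $\beta\in A_g[t]$. Its value at $t=0$ lies in $A_f$, so, after increasing $i$, we have $\beta(0)\in A$. For large $j$, we then get
\[
\beta(g^jt)\in\beta(0)+gtA[t].
\]
The same applies to $\wt f$ and $\wt h$, and to the numerators of the coordinates of $\wt e\,'$ and $\wt\tau$. All the required identities may be checked in $\Frac(A[t])$, so the substitution $t\mapsto g^jt$ yields a presentation over $A[t]$.

Its locus $Z'$ agrees with $\bA^1_Z$ over $V(g)$. Over $X_g$, it is a rescaling of $V(\wt f,\wt h)$, and in particular is finite. This gives \ref{M-i}--\ref{M-iii}. For smallness, it suffices to consider a point of $Z'$ over $X_g$. It has codimension $1$ in its fiber over $X$, and its image is not in $\Xi$. By our enlargement of $\Xi$, it therefore has codimension $\ge2$ in $\bA^1_X$, and also in its $\cO$-fiber if it lies over $\Pi$.
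\end{proof}

\section{The Grothendieck--Serre theorem along curves}\label{sec:end}

We now assemble the argument. We begin with the passage from finite sets to curves, which needs no regularity of $R$ and needs smoothness of $A$ only away from $V(b)$.

\begin{thm}\label{thm:key}
Let $A$ be a domain of finite type over a Dedekind domain $\cO$, let $b\in A$ be such that $A_b$ is $\cO$-smooth, and let $G$ be a semisimple, simply connected $A$-group with a strictly proper parabolic subgroup over $A_b$. Let $R$ be a Noetherian $A$-algebra with $\dim\Max(R)\le1$ in which $b$ lies in only finitely many maximal ideals. If a $G$-torsor $E$ is trivial over every semilocalization of $A$, then $E_R$ is trivial.
\end{thm}

\begin{proof}
Write $\varphi\colon\Spec(R)\to X=\Spec(A)$. If $R$ is semilocal, then $\varphi$ factors through a semilocalization of $A$, and we are done. Otherwise, let $\fp_1,\dots,\fp_v$ be the curve primes of $R$. None of them contains $b$. A proper closed subset of a one-dimensional component of $\Max(R)$ is finite, so
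\begin{equation}\label{eq:finite}
\parbox{0.8\textwidth}{a constructible subset of $\Spec(R)$ that contains no $\fp_i$ contains only finitely many maximal ideals.}
\end{equation}
Let $\Pi$ be the set of nonzero primes of $\cO$ that lie under some $\fp_i$, so that the $\varphi(\fp_i)$ are admissible. After replacing $b$ by a multiple that lies in no $\fp_i$, we are in the setup of \S\ref{setup}.

We apply Proposition~\ref{prop:initial} with $\Theta$ consisting of the images of the $\fp_i$ and of the maximal ideals that contain $b$. We obtain a presentation with small locus $Z$ such that
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{K-a} no $\varphi(\fp_i)$ lies in $Z$;
\item\label{K-b} the set $\Sigma=\Max(R)\cap\varphi^{-1}(Z)$ maps into $X_b$.
\end{enumerate}
By \eqref{eq:finite}, the set $\Sigma$ is finite. We induct on its size. If $\Sigma=\emptyset$, then $f$ and $h$ generate the unit ideal of $R$, and $E_R$ is trivial by Lemma~\ref{lem:perturb}~\ref{P-a}.

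Otherwise, choose an $\fm\in\Sigma$ and apply Proposition~\ref{prop:move} with $\xi=\varphi(\fm)$ and $\Xi=\{\varphi(\fp_i)\}_i$. The image of $Z'$ in $X$ is constructible and avoids $\Xi$. By \eqref{eq:finite}, only finitely many maximal ideals of $R$ map into this image. The Chinese remainder theorem gives a $c\in R$ that vanishes at all of these other than $\fm$, and whose residue at $\fm$ is the rational point of Proposition~\ref{prop:move}~\ref{M-ii}. Consider
\[
\varphi'=(\varphi,c)\colon\Spec(R)\to\bA^1_X.
\]
By Proposition~\ref{prop:move}~\ref{M-i} and the choice of $c$, we have $\Max(R)\cap\varphi'^{-1}(Z')=\Sigma\setminus\{\fm\}$. Conditions \ref{K-a} and \ref{K-b} hold for $(\bA^1_X,Z',\varphi')$, and the pullback of $E$ along $\varphi'$ is still $E_R$. The inductive hypothesis applies.
\end{proof}

A regular domain with unramified local rings is flat, with geometrically regular fibers, over $\bZ$ or over some $\mathbb F_p$. So the following result contains Theorem~\ref{thm:main-ann}.

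\begin{thm}\label{thm:main}
Let $R$ be a Noetherian ring that is flat with geometrically regular fibers over a Dedekind ring $\cO$, and suppose that $\dim\Max(R)\le1$. Let $G$ be a semisimple, simply connected $R$-group with a strictly proper parabolic subgroup over the semilocalization of $R$ at its curve primes. Every generically trivial $G$-torsor $E$ is trivial.
\end{thm}

\begin{proof}
Passing to connected components, we may assume that $R$ and $\cO$ are domains. We use \cite[Theorem~1.3]{Liu26} (the main theorem of that article): over a Noetherian semilocal ring that is flat and geometrically regular over a Dedekind ring, generically trivial torsors under reductive groups are trivial. In particular, we may assume that $R$ is not semilocal.

The parabolic subgroup spreads out to $R_b$ for some $b$ that lies in no curve prime, and hence in only finitely many maximal ideals. By Popescu's theorem \cite[Tag~07GC]{SP}, the ring $R$ is a filtered colimit of smooth $\cO$-algebras. So $b$, $G$, the parabolic subgroup, $E$, and a trivialization of $E$ over a nonempty principal open all descend to one such algebra $A$, which we may take to be a domain. By Liu's theorem, the descended torsor is trivial over every semilocalization of $A$. We conclude by Theorem~\ref{thm:key}.
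\end{proof}

This is our only use of \cite{Liu26}. When the parabolic subgroup is defined over all of $R$, we may use \cite{Fed22} or \cite{CF} instead, and for a Borel subgroup \cite[Theorem~9.1]{Ces22a} suffices.

\begin{proof}[Proof of Corollary~\ref{cor:curve}]
Write $X=\Spec(A)$ and $W=V(I)$. The maximal ideals of $R=(1+I)^{-1}A$ are the closed points of $W$. By Theorem~\ref{thm:main}, the torsor is trivial over $R$, and hence over $A_g$ for some $g\in1+I$.
\end{proof}

We end with the quasi-split reductive case. The proof applies to every domain $R$ as in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:qs-ann}]
We use two standard facts. First, over an affine base, a torsor under a Borel subgroup reduces to a maximal torus of that subgroup \cite[XXVI, 2.3]{SGA3}. Second, if the ambient group is simply connected or adjoint, this torus is a Weil restriction of $\bG_m$ along a finite \'etale cover \cite[Lemma~2.1]{Ces22a}, so it has no nontrivial torsors over $K$.

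\emph{Existence of a Borel subgroup.} We may assume that $G$ is adjoint. It is then the twist of a quasi-split group $G_0$ by a $G_0$-torsor $E_0$ \cite[XXIV, 3.12]{SGA3}. Let $T_0$ be a maximal torus of a Borel subgroup of $G_0$, and let $\mu$ be the kernel of $T_0^\ssc\to T_0$. Since $G_K$ has a Borel subgroup, $E_0$ is generically trivial by the two facts above. The obstruction in $H^2(R,\mu)$ to lifting $E_0$ to $G_0^\ssc$ therefore dies over $K$. The Brauer group of a regular ring injects into its generic counterpart \cite{Gro68}, so the obstruction dies in $H^2(R,T_0^\ssc)$. Hence it is the boundary of a $T_0$-torsor.

Twisting $G_0$ by this torsor gives a group $G_1$ with a Borel $R$-subgroup. By the compatibility of the obstruction with twisting \cite[IV, \S\S4.2--4.3]{Gir71}, the group $G$ is the twist of $G_1$ by a $G_1^\ssc$-torsor. This torsor is generically trivial, again because $G_K$ has a Borel subgroup. It is trivial by Theorem~\ref{thm:main}, so $G\simeq G_1$.

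\emph{Surjectivity.} Return to a general $G$, with a Borel subgroup $B\supset T$, and let $E$ be a generically trivial $G$-torsor. The twist of $G$ by $E$ is generically quasi-split, so it has a Borel subgroup. Thus $E/B$ has a section and $E$ is induced from a $T$-torsor. The latter is generically trivial, because $H^1(K,T)\cong H^1(K,B)$ and $G(K)\to(G/B)(K)$ is surjective \cite[XXVI, 2.3, 5.2]{SGA3}.

\emph{The fibers.} We must show that two $T$-torsors induce isomorphic $G$-torsors if and only if their difference $F$ lifts to $T^\ssc$. Twisting by one of them preserves $T$ and the existence of a Borel subgroup containing it. So it suffices to show that $F\times^TG$ is trivial if and only if $F$ lifts. If $F\times^TG$ is trivial, then $F$ is the fiber of $G\to G/T$ over an $R$-point, and the fiber of $G^\ssc\to G^\ssc/T^\ssc=G/T$ over this point is a lift. Conversely, a lift of $F$ is generically trivial, so it induces the trivial $G^\ssc$-torsor by Theorem~\ref{thm:main}.

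\emph{The split case.} If $G_K$ is split, then $T_K$ is split, and so is $T$ because $R$ is normal. Every $T$-torsor is then generically trivial and $H^1(R,T)=X_*(T)\otimes\Pic(R)$, and likewise for $T^\ssc$. The quotient is $\pi_1(G)\otimes\Pic(R)$. If moreover $\Pic(R)=0$, then the root spaces of $T$ are free, so $G$ is split.
\end{proof}

\begin{thebibliography}{\v{C}es22b}

\bibitem[BT72]{BT72} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local. I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem[BT84]{BT84} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local. II}, Publ. Math. IH\'ES \textbf{60} (1984), 5--184.

\bibitem[\v{C}es22a]{Ces22a} K. \v{C}esnavi\v{c}ius, \emph{Grothendieck--Serre in the quasi-split unramified case}, Forum Math. Pi \textbf{10} (2022), e9.

\bibitem[\v{C}es22b]{Ces22b} K. \v{C}esnavi\v{c}ius, \emph{Problems about torsors over regular rings}, Acta Math. Vietnam. \textbf{47} (2022), 39--107.

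\bibitem[\v{C}F]{CF} K. \v{C}esnavi\v{c}ius and R. Fedorov, \emph{Unramified Grothendieck--Serre for isotropic groups}, J. Eur. Math. Soc., doi:10.4171/JEMS/1725.

\bibitem[CTS87]{CTS87} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{Principal homogeneous spaces under flasque tori: applications}, J. Algebra \textbf{106} (1987), 148--205.

\bibitem[DS95]{DS95} V. G. Drinfeld and C. Simpson, \emph{$B$-structures on $G$-bundles and local triviality}, Math. Res. Lett. \textbf{2} (1995), 823--829.

\bibitem[Fed22]{Fed22} R. Fedorov, \emph{Unramified Grothendieck--Serre for simply-connected group schemes satisfying an isotropy condition via unipotent chains}, arXiv:2204.05442.

\bibitem[FP15]{FP15} R. Fedorov and I. Panin, \emph{A proof of the Grothendieck--Serre conjecture on principal bundles over regular local rings containing infinite fields}, Publ. Math. IH\'ES \textbf{122} (2015), 169--193.

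\bibitem[Gil09]{Gil09} P. Gille, \emph{Le probl\`eme de Kneser--Tits}, Ast\'erisque \textbf{326} (2009), 39--81.

\bibitem[Gir71]{Gir71} J. Giraud, \emph{Cohomologie non ab\'elienne}, Springer, 1971.

\bibitem[Grm89]{Grm89} M. Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. \textbf{2} (1989), 851--897.

\bibitem[Gro58]{Gro58} A. Grothendieck, \emph{Torsion homologique et sections rationnelles}, S\'eminaire Claude Chevalley (1958), expos\'e 5.

\bibitem[Gro68]{Gro68} A. Grothendieck, \emph{Le groupe de Brauer. II}, Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 67--87.

\bibitem[Grs96]{Grs96} B. H. Gross, \emph{Groups over $\bZ$}, Invent. Math. \textbf{124} (1996), 263--279.

\bibitem[Guo22]{Guo22} N. Guo, \emph{The Grothendieck--Serre conjecture over semilocal Dedekind rings}, Transform. Groups \textbf{27} (2022), 897--917.

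\bibitem[Guo26]{Guo26} N. Guo, \emph{Grothendieck--Serre for quasi-split groups over two-dimensional regular local rings}, arXiv:2611.29864.

\bibitem[Har67]{Har67} G. Harder, \emph{Halbeinfache Gruppenschemata \"uber Dedekindringen}, Invent. Math. \textbf{4} (1967), 165--191.

\bibitem[Li23]{Li23} S. Li, \emph{An equivariant compactification for adjoint reductive group schemes}, preprint, 2023.

\bibitem[Liu26]{Liu26} F. Liu, \emph{The unramified Grothendieck--Serre conjecture}, arXiv:2609.20015.

\bibitem[Mum68]{Mum68} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. \textbf{9} (1968), 195--204.

\bibitem[Nis89]{Nis89} Y. Nisnevich, \emph{Rationally trivial principal homogeneous spaces, purity and arithmetic of reductive group schemes over extensions of two-dimensional regular local rings}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{309} (1989), 651--655.

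\bibitem[Pan20]{Pan20} I. Panin, \emph{Proof of the Grothendieck--Serre conjecture on principal bundles over regular local rings containing a field}, Izv. Math. \textbf{84} (2020), 780--795.

\bibitem[PSV15]{PSV15} I. Panin, A. Stavrova, and N. Vavilov, \emph{On Grothendieck--Serre's conjecture concerning principal $G$-bundles over reductive group schemes: I}, Compos. Math. \textbf{151} (2015), 535--567.

\bibitem[Qui76]{Qui76} D. Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. \textbf{36} (1976), 167--171.

\bibitem[Ser58a]{Ser58a} J.-P. Serre, \emph{Espaces fibr\'es alg\'ebriques}, S\'eminaire Claude Chevalley (1958), expos\'e 1.

\bibitem[Ser58b]{Ser58b} J.-P. Serre, \emph{Modules projectifs et espaces fibr\'es \`a fibre vectorielle}, S\'eminaire Dubreil (1957/58), expos\'e 23.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck (eds.), \emph{Sch\'emas en groupes}, Lecture Notes in Math. \textbf{151}--\textbf{153}, Springer, 1970; revised edition of tomes I and III, Soc. Math. France, 2011.

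\bibitem[SP]{SP} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
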